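\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\hd}{\hat{\mathbf{d}}}

\begin{document}
\title{Spontaneous emission from a Bose-Einstein condensate
with dipolar exchange and recoil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the spontaneous emission rate of a weakly excited ideal
Bose-Einstein condensate, keeping the longitudinal field and the atomic
recoil. The decay law follows from the $N$-atom Schr\"odinger equation,
with an error bound that vanishes at high density and fixed collective
coupling. For heavy two-level atoms we find the rate in closed form, to
all orders in coupling over detuning. The suppression previously
attributed to the avoided crossing cancels exactly. A local-field factor
remains on the red side of the shifted resonance, while on the blue side
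the rate grows as the $3/2$ power of the atomic mass. For a circular
transition we obtain a closed form at arbitrary recoil.
\end{abstract}
\maketitle

An excited atom decays at a rate that depends on the field modes
available to it. Resonators and photonic crystals alter this rate by
reshaping the modes \cite{modes}, and an ordinary dielectric alters it
through its refractive index and its local field \cite{local}. In a
hyperbolic medium, whose principal permittivities differ in sign, the
mode density diverges. The rate is then fixed by whatever limits the wave
number, such as the size of the emitter or a nonlocal response
\cite{hyperbolic}.

A Bose-Einstein condensate (BEC) is a medium made of the emitters
themselves. Its optical excitations are polaritons \cite{polariton}.
Spontaneous emission (SE) occurs when one polariton turns into another
and ejects an atom from the condensate, much as in Beliaev damping
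\cite{beliaev}. Marzlin and Zhang \cite{mz} studied this process for
two-level atoms coupled to transverse photons. They neglected recoil and
made a one-photon and a generalized Wigner-Weisskopf approximation. At
large detuning $\Delta$ they found the free-space rate $\gamma_0$ to be
multiplied by $1-4\nu/(5\Delta)$, where $\nu$ is the collective coupling
defined below. They concluded that the avoided crossing of the polariton
branches suppresses SE when about one atom is excited. Later work has
treated ground-state interactions with undressed photons \cite{goerlitz},
and recoil in arrays of trapped atoms \cite{arrays}. The most complete
theory of a dense BEC known to us \cite{kupriyanov} gives the rate
$\gamma_0\,\mathrm{Re}\sqrt{\epsilon}$ for a $J=0\to1$ transition, with a
self-consistent permittivity $\epsilon$. Its loss term treats the atoms
as immobile.

Here we keep both the longitudinal field and the recoil, and we replace
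the approximate solution of the dynamics by an error bound,
Eq.~(\ref{law}). The resulting rate, Eq.~(\ref{F}), holds to all orders
in $\nu/\Delta$ and for any finite number of excited atoms. We evaluate
it for heavy atoms in Eqs.~(\ref{red})--(\ref{Phi}) and (\ref{iso}), and
for a circular transition at arbitrary mass in Eq.~(\ref{circ}). The
condensate of Ref.~\cite{mz} turns out to be a hyperbolic medium in
which recoil limits the wave number.

{\em The model:}
We set $\hbar=1$ and place $N$ bosonic atoms of mass $M$ in a periodic
box at density $\rho$. The transition has frequency $\omega_0=ck_0$ and
dipole moment $d\,\hd$, with a complex unit vector $\hd$. Optical
frequencies are measured from $\omega_0$. We define
\begin{equation}
 \nu=\frac{\rho d^2}{2\varepsilon_0},\quad
 \omega_R=\frac{k_0^2}{2M},\quad
 n=\frac{\rho}{k_0^3},
\end{equation}
so that $\gamma_0=2\nu/(3\pi n)$. Let $g_\bk$ and $e_\bk$ annihilate
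ground-state and excited atoms, and let $a_\bk$ annihilate a photon of
the one polarization that couples to $\hd$. The Hamiltonian is
\begin{align}
 H=\sum_\bk\Big\{&T_k(g_\bk^\dagger g_\bk+e_\bk^\dagger e_\bk)
   +\Omega_k a_\bk^\dagger a_\bk \nonumber\\
  &+G_\bk(S_\bk^\dagger a_\bk+a_\bk^\dagger S_\bk)
   +w_\bk :\!S_\bk^\dagger S_\bk\!:\Big\}.
 \label{H}
\end{align}
Here $S_\bk=N^{-1/2}\sum_\bq g_\bq^\dagger e_{\bq+\bk}$, the colons
denote normal ordering, and
\begin{align}
 T_k&=k^2/(2M), & \Omega_k&=c\,(k^2-k_0^2)/(2k_0),\nonumber\\
 G_\bk&=\sqrt{\nu\omega_0}\,s_\bk f_k, &
 w_\bk&=2\nu\,(1-s_\bk^2-b)f_k^2,
\end{align}
with $s_\bk^2=1-|\hd\cdot\bk|^2/k^2$. The form of $\Omega_k$ comes from
the wave equation at frequency $\omega_0+z$, since
$(\omega_0+z)^2-c^2k^2=2\omega_0(z-\Omega_k)+z^2$. It accounts for both
rotating and counter-rotating photon exchange up to corrections in
$z/\omega_0$.

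The last term of Eq.~(\ref{H}), absent from Ref.~\cite{mz}, transfers the
excitation through the Coulomb field. Pure dipoles have $b=1/3$. A
contact interaction between excited and ground-state atoms, with Born
scattering length $a_{eg}$, gives $b=1/3-a_{eg}/a_d$, where
$a_d=Md^2/(4\pi\varepsilon_0)$. Ground-state atoms do not interact with
each other. The form factor $0\le f_k\le1$ is continuous and compactly
supported. It equals one on a ball so large that no energy-conserving
final state lies outside it, and it therefore drops out of the rate.

We take the thermodynamic limit $N\to\infty$ first. We then expand in
$1/n$ at fixed $\nu$, $M$, $k_0$, $\omega_0$, $b$ and $f_k$.

{\em Polariton modes:}
A ground-state atom with nonzero momentum will be called a recoil atom.
As usual in mean-field theory \cite{lewin}, we separate the condensate
mode by writing $S_\bk=N^{-1/2}g_0^\dagger e_\bk+\tilde S_\bk$. Then
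$H=H_2+H_3+H_3^\dagger+H_4$, where
\begin{align}
 H_3&=\sum_\bk\big(G_\bk a_\bk^\dagger
      +w_\bk e_\bk^\dagger g_0/\sqrt N\big)\tilde S_\bk,\nonumber\\
 H_4&=\sum_\bk w_\bk:\!\tilde S_\bk^\dagger\tilde S_\bk\!: .
\end{align}
The term $H_3$ creates one recoil atom, while $H_2$ and $H_4$ conserve
their number.

The occupation of $g_0$ is fixed by the total atom number and need not be
written. On states with a bounded number of excitations and recoil atoms,
$g_0/\sqrt N$ acts as $1+O(1/N)$. To this accuracy $H_2$ is the kinetic
energy of the recoil atoms plus the matrix
\begin{equation}
 h(\bk)=\begin{pmatrix}T_k+w_\bk&G_\bk\\ G_\bk&\Omega_k\end{pmatrix}
\end{equation}
acting on $(e_\bk,a_\bk)$. We denote its eigenvalues by
$\omega_\pm(\bk)$ and its real normalized eigenvectors by
$\varphi_\pm=(X_\pm,Y_\pm)$. With $v_\bk=(w_\bk,G_\bk)$, the first row of
the eigenvalue equation reads
\begin{equation}
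 v_\bk\cdot\varphi_\pm=(\omega_\pm-T_k)X_\pm .
 \label{vertex}
\end{equation}
The upper left element of $(z-h)^{-1}$ gives
\begin{equation}
 \sum_\pm X_\pm^2\,\delta(z-\omega_\pm)
 =\delta\Big(z-T_k-w_\bk-\frac{G_\bk^2}{z-\Omega_k}\Big).
 \label{spec}
\end{equation}

Initially there are no recoil atoms, and $m$ polaritons occupy one mode
$\varphi$ of wave vector $\bK$, frequency $\Delta$ and atomic amplitude
$X\ne0$. The mean number of excited atoms is $N_e=mX^2$. This is the
number-state version of the coherent solution of Ref.~\cite{mz}.

Emission into the mode $(\bk,\pm)$ changes the energy by
\begin{equation}
 A_\pm(\bk)=\omega_\pm(\bk)+T_{|\bK-\bk|}-\Delta .
\end{equation}
The energy shell $A_+A_-=0$ is bounded because of the kinetic terms. We
assume that it is \emph{regular}: it stays away from $\bk=0$, and
$\nabla(A_+A_-)$ does not vanish on it. This excludes thresholds and van
Hove singularities, and it will be checked in the cases evaluated below.

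{\em Decay of the excited condensate:}
We want the survival amplitude
$\alpha_m(t)=\langle\psi(0)|e^{-iHt}|\psi(0)\rangle$. Put
\begin{equation}
 \kappa^2=\frac1N\sum_\bk|v_\bk|^2,\qquad
 \kappa'=\frac1N\sum_\bk|w_\bk| .
\end{equation}
Both are $O(1/n)$ in the thermodynamic limit. On states with $m$
excitations and $j$ recoil atoms,
\begin{equation}
 \|H_3\|\le m\kappa\sqrt{j+1},\qquad \|H_4\|\le m\kappa' j .
 \label{bounds}
\end{equation}
Since $H$ is bilinear in the excitation operators, each interaction is a
sum of $m$ one-excitation terms, and it suffices to take $m=1$. In $H_3$
different $\bk$ then produce orthogonal states. For each $\bk$ we use
$\|\sum_\bq g_\bq^\dagger\Phi_\bq\|^2\le(j+1)\sum_\bq\|\Phi_\bq\|^2$,
valid for $j$-atom vectors $\Phi_\bq$. In $H_4$, the operator
$:\!\tilde S_\bk^\dagger\tilde S_\bk\!:$ is a sum over the $j$ recoil
atoms of $1/N$ times a partial isometry. This proves Eq.~(\ref{bounds}).

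Consider first a single polariton, and define
\begin{equation}
 \chi(t)=-i\int_0^t dt'\,e^{-i(H_2-\Delta)t'}H_3\varphi .
\end{equation}
The vector $H_3\varphi$ has the component $Xv_\bk/\sqrt N$ on the states
with an excitation at $\bk$ and a recoil atom at $\bK-\bk$. On these
states $H_2-\Delta$ has the eigenvalues $A_\pm(\bk)$. For $N\to\infty$ we
therefore have
\begin{align}
 \|\chi(t)\|^2&=\frac{X^2}{\rho}\int dE\,\sigma(E)\,
   \frac{4\sin^2(Et/2)}{E^2},\label{chi}\\
 \sigma(E)&=\sum_\pm\int\frac{d^3k}{(2\pi)^3}\,
   (v_\bk\cdot\varphi_\pm)^2\,\delta(E-A_\pm).\nonumber
\end{align}

The measure $\sigma$ is finite and independent of $n$. On a regular shell
the resonant eigenvalue is simple. Both it and its weight
(\ref{vertex}) depend smoothly on $\bk$, because only $G_\bk^2$ enters.
Hence $\sigma$ has a smooth density near $E=0$. Expand it in
Eq.~(\ref{chi}) on a small symmetric interval. The linear term integrates
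to zero. The quadratic remainder and the region outside the interval give
contributions bounded in $t$. Thus, uniformly in $t\ge0$,
\begin{equation}
 \|\chi(t)\|^2=X^2\gamma t+O(1/n),\qquad
 \gamma=2\pi\sigma(0)/\rho .
 \label{golden}
\end{equation}

The trial state $\tilde\psi=e^{-i\Delta t}(\varphi+\chi)$ satisfies
\begin{equation}
 (i\partial_t-H)\tilde\psi
 =-e^{-i\Delta t}(H_3+H_3^\dagger+H_4)\chi+O(1/N).
\end{equation}
The exact evolution is unitary. With $\tau=\nu t\ge1$,
Eqs.~(\ref{bounds}) and (\ref{golden}) thus give, for $N\to\infty$,
\begin{equation}
 \|\psi-\tilde\psi\|\le(3\kappa+\kappa')\int_0^t\|\chi\|\,dt'
 =O(\tau^{3/2}/n).
\end{equation}
The part of $\psi$ orthogonal to $\varphi$ has norm
$(1-|\alpha_1|^2)^{1/2}$, which differs from $\|\chi\|$ by at most this
amount. Squaring, we find for $1\le\tau\le\sqrt n$
\begin{equation}
 1-|\alpha_1(t)|^2=X^2\gamma t+O(1/n)+O(\tau^2/n^{3/2}).
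 \label{one}
\end{equation}

For $m$ polaritons we expand $\alpha_m$ in a Dyson series about the terms
containing $T_k$ and $\Omega_k$. The remaining couplings in $H_2$ have
norm at most $mC_0$, with $C_0$ independent of $N$. A term with $j$
factors $H_3$ or $H_3^\dagger$ never involves more than $j$ recoil atoms.
By Eq.~(\ref{bounds}), all terms with $j$ such factors and $l$ other
factors are together bounded by
\begin{equation}
 \frac{(2m\kappa t)^j}{\sqrt{j!}}\;
 \frac{[m(C_0+j\kappa')t]^l}{l!}.
\end{equation}
This is summable for every $t$, uniformly in $N$, so the limit
$N\to\infty$ may be taken term by term.

Label the excitations and apply Wick's theorem to the recoil atoms. Each
contraction carries a factor $1/N$ and a momentum sum. For given earlier
momenta this sum has $O(N)$ terms, since $f_k$ has compact support. If a
contraction joins two different excitations, the requirement that each
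excitation return to momentum $\bK$ removes one sum, and the term is
$O(1/N)$. The other terms are Riemann sums. They converge, and they add
up to the product of $m$ one-polariton series. Hence
$\alpha_m=\alpha_1^m$ in the thermodynamic limit.

Together with Eq.~(\ref{one}), this proves the decay law. For a regular
shell with $\gamma>0$, large $n$, and $1\le\tau\le\sqrt n$,
\begin{equation}
 |\alpha_m(t)|^2=\exp\Big\{-N_e\gamma t\,
 \Big[1+O\Big(\frac1\tau\Big)+O\Big(\frac{\tau}{\sqrt n}\Big)\Big]\Big\}.
 \label{law}
\end{equation}
The implied constants are independent of $m$, $n$ and $t$. For $m$ of
order $n/\tau$ the window $1\ll\tau\ll\sqrt n$ covers the whole
exponential decay, whereas for one polariton it covers only the initial
part. In contrast to Ref.~\cite{mz}, there is a single nonnegative rate
$\gamma$ per excited atom, and it does not depend on $N_e$.

{\em Spontaneous emission rate:}
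We insert Eqs.~(\ref{vertex}) and (\ref{spec}) into $\sigma(0)$, with
$z=\Delta-T_{|\bK-\bk|}$, and neglect $z/\omega_0$ from now on. We
measure wave vectors in units of $k_0$ and introduce
\begin{equation}
 \eta=b+\frac{\Delta}{2\nu},\qquad r=\frac{\nu}{\omega_R}.
\end{equation}
Then $z-T_k=2\nu(y-b)$ and
$w_\bk+G_\bk^2/(z-\Omega_k)=2\nu(U-b)$, where
\begin{equation}
 y=\eta-\frac{k^2+|\bK-\bk|^2}{2r},\qquad
 U=\frac{|\hd\cdot\bk|^2-1}{k^2-1}.
\end{equation}
The rate becomes
\begin{equation}
 F\equiv\frac{\gamma}{\gamma_0}
 =\frac{3}{4\pi}\int d^3k\,(y-b)^2\,\delta(y-U).
 \label{F}
\end{equation}
The initial mode itself obeys $y(\bK)=U(\bK)$. The product $A_+A_-$ is
now proportional to the polynomial $Q=(k^2-1)(y-U)$, and
$\delta(y-U)=|k^2-1|\,\delta(Q)$. A regular shell of $Q$ remains regular
at small $z/\omega_0$, and the integral is continuous in this limit.

{\em Linear dipoles:}
We first take $\hd=\hat{\mathbf z}$, the case of Ref.~\cite{mz}, so that
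\begin{equation}
 Q=y\,k_\perp^2+(y-1)(k_z^2-1).
 \label{Q}
\end{equation}
Without recoil, $y=\eta$, this describes a uniaxial medium with
permittivity $\epsilon=1-1/\eta$ along $\hd$ and unity across it. The
medium is hyperbolic for $0<\eta<1$, and Eq.~(\ref{F}) would then
diverge. We let $r\to\infty$ with $K$ bounded and $\eta\ne0,1$ fixed. We
split the integral at $k=p_0\sqrt r$, where $p_0$ is small. In the inner
region $y=\eta+O(p_0^2)$ and $|\nabla y|=O[(1+k)/r]$ for large $r$.

For $\eta<0$ or $\eta>1$, Eq.~(\ref{Q}) confines the inner shell to
bounded $k$. It is thus a regular $O(1/r)$ deformation of the ellipsoid
$k_z^2+k_\perp^2/\epsilon=1$. The ellipsoid has volume $4\pi\epsilon/3$,
and differentiation with respect to $\eta$ gives
$\int d^3k\,\delta(\eta-U)=4\pi/(3\eta^2)$. Its contribution to $F$ is
$(1-b/\eta)^2$. For $\eta<0$ we have $y\le\eta$ everywhere, so there is
no other sheet, and
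\begin{equation}
 \frac{\gamma}{\gamma_0}=\Big(\frac{\Delta}{\Delta+2b\nu}\Big)^2+O(1/r)
 \qquad(\eta<0).
 \label{red}
\end{equation}

For $0<\eta<1$ the inner shell obeys $k_z^2=1+yk_\perp^2/(1-y)$, so that
$|k_z|$, $1+k_\perp$ and $1+k$ are comparable. In
$\partial Q/\partial k_z=2k_z(y-1)+(k^2-1)\partial y/\partial k_z$ the
first term then dominates for small $p_0$. The shell is regular, and each
line of constant $\bk_\perp$ meets it at most twice. Its contribution is
bounded by a constant times
$\int_{k_\perp<p_0\sqrt r}(1+k_\perp)\,d^2k_\perp$, which is
$O(p_0^3r^{3/2})+O(r)$.

In the outer region we put $\bk=\sqrt r\,\mathbf p$. By Eq.~(\ref{Q}) the
shell there has $y\ge-1$ and hence bounded $p$. On bounded sets $Q/r$
converges, with its derivatives, to $p^2(\eta-p^2)-p_z^2$. This function
and its gradient vanish together only at $p=0$, so the outer shell is
regular too. With $x=p_z/p$, its contribution divided by $r^{3/2}$ tends
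to
\begin{equation}
 \frac{3}{4\pi}\int_{p>p_0}d^3p\,(x^2-b)^2\,\delta(\eta-p^2-x^2).
\end{equation}
Letting $p_0\to0$ after $r\to\infty$, we obtain
\begin{equation}
 \frac{\gamma}{\gamma_0}=\Big(\frac{\nu}{\omega_R}\Big)^{3/2}
 [\Phi(\eta)+o(1)]\qquad(\eta>0,\ \eta\ne1),
 \label{blue}
\end{equation}
where
\begin{align}
 \Phi&=\frac32\int_0^{\min(1,\sqrt\eta)}dx\,(x^2-b)^2\sqrt{\eta-x^2}
   \nonumber\\
 &=\frac{3\theta}{32}\,\eta\,(\eta^2-4b\eta+8b^2)\nonumber\\
 &\quad+\frac{\lambda}{32}\big[8-2\eta-3\eta^2+12b(\eta-2)+24b^2\big].
 \label{Phi}
\end{align}
Here $\theta=\pi/2$ and $\lambda=0$ for $\eta<1$, while
$\theta=\arcsin\eta^{-1/2}$ and $\lambda=\sqrt{\eta-1}$ for $\eta>1$.

It is instructive to see where the factor of Ref.~\cite{mz} comes from.
If $w_\bk$ and the recoil are omitted, Eq.~(\ref{F}) holds with $b=0$ and
$U=-s_\bk^2/(k^2-1)$. At large detuning it gives the angular average
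\begin{equation}
 \tfrac32\big\langle s^2\sqrt{1-2\nu s^2/\Delta}\,\big\rangle
 =1-\frac{4\nu}{5\Delta}+\dots
\end{equation}
With the Coulomb term restored and $b=0$, the ellipsoid contributes
exactly $1$. The longitudinal field therefore cancels the effect of the
avoided crossing to all orders. This agrees with the macroscopic result
that a dipole along the optic axis senses only the ordinary index
\cite{uniaxial}.

What remains in Eq.~(\ref{red}) is a local-field factor, equal to
$1-4\nu/(3\Delta)+\dots$ for pure dipoles. On the blue side, where
Ref.~\cite{mz} predicts suppression, the outer sheet dominates instead.
The emitted polariton is then essentially a fast excited atom, and the
process is a light-assisted collision dressed by the medium. Since
$\Phi>0$, heavy atoms with $b>0$ show enhanced SE at every detuning
covered by Eqs.~(\ref{red}) and (\ref{blue}).

{\em Circular dipoles at arbitrary recoil:}
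For $\hd=(\hat{\mathbf x}+i\hat{\mathbf y})/\sqrt2$ and
$\bK=K\hat{\mathbf z}$, the geometry of a cycling transition, no limit in
$r$ is needed. In the variables $\zeta=k_z$ and $u=k^2-1$ the measure is
$\pi\,du\,d\zeta$ on $u\ge\zeta^2-1$. We have $r(y-U)=B-u+C/u$, with
\begin{align}
 B&=B_0+K\zeta,\qquad C=r(1+\zeta^2)/2,\nonumber\\
 B_0&=r(\eta-\tfrac12)-1-K^2/2 .
\end{align}
The shell is thus a conic, with branches $u_\pm=(B\pm R)/2$ and
$R=\sqrt{B^2+4C}$. On it $r(y-b)=u_\mp+\beta$, where
$\beta=r(\frac12-b)$, and the delta function supplies the weight
$r|u_\pm|/R$. From $u_+u_-=-C$ we get
\begin{equation}
 2|u_\pm|(u_\mp+\beta)^2=(\beta^2+C)R\pm L,
\end{equation}
with the cubic polynomial $L=(\beta^2-C)B-4\beta C$. Hence
\begin{equation}
 \frac{\gamma}{\gamma_0}=\frac{3}{8r}\sum_\pm\int_{I_\pm}d\zeta\,
 \Big(\beta^2+C\pm\frac LR\Big).
 \label{circ}
\end{equation}

The ranges follow from $u_\pm\ge\zeta^2-1$. In terms of the quartic
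$Z=(\zeta^2-1)^2-B(\zeta^2-1)-C$, they are
\begin{align}
 I_+&=\{|\zeta|\le1\}\cup\{|\zeta|>1,\ Z\le0\},\nonumber\\
 I_-&=\{|\zeta|<1,\ Z\ge0\}.
\end{align}
One root of $Z$ is $\zeta=K$, so the other end points solve a cubic
equation. Because $R>0$, the shell is regular whenever the real roots of
$Z$ are simple and nonzero.

The integral in Eq.~(\ref{circ}) is elementary. Put $q^2=K^2+2r$,
$\xi=\zeta+KB_0/q^2$ and $R_0^2=2r(1+B_0^2/q^2)$. Then
$R^2=q^2\xi^2+R_0^2$, and with $L=\sum_{j=0}^3L_j\xi^j$,
\begin{align}
 \int\frac LR\,d\xi={}&\frac1q\Big(L_0-\frac{L_2R_0^2}{2q^2}\Big)
   \operatorname{arsinh}\frac{q\xi}{R_0}\nonumber\\
 &+\frac{R}{q^2}\Big[L_1+\frac{L_2\xi}{2}
   +\frac{L_3}{3}\Big(\xi^2-\frac{2R_0^2}{q^2}\Big)\Big].
\end{align}

As an example, take pure dipoles with $\nu=2\omega_R$ at the bottom of
the upper branch, $K\to0$ and $\eta\to1$. Then $B\to0$,
$I_+\to[-\sqrt3,\sqrt3]$, and $I_-$ shrinks to a point. We find
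\begin{equation}
 \frac{\gamma}{\gamma_0}\to\frac{13\sqrt3}{24}
 -\frac18\ln(2+\sqrt3)\approx0.77 .
\end{equation}
A condensate of pure dipoles can therefore suppress SE when the
collective coupling is comparable to the recoil frequency.

{\em Degenerate excited level:}
The proof of Eq.~(\ref{law}) is unchanged if $e_\bk$ and $a_\bk$ carry
polarization indices and $G_\bk$, $w_\bk$ are matrices, with regularity
required of each distinct branch. For a $J=0\to1$ transition, $h(\bk)$
splits into two transverse blocks with $s=1$ and a longitudinal mode with
$s=0$. Let the initial polariton be transverse, with polarization $\hd$.
Projecting $\hd$ on these blocks replaces $\delta(y-U)$ in Eq.~(\ref{F})
by
\begin{equation}
 s_\bk^2\,\delta\Big(y+\frac1{k^2-1}\Big)+(1-s_\bk^2)\,\delta(y-1).
\end{equation}
For $r\to\infty$ the sheets become regular spheres. These are
$k^2=\epsilon$ and, if $\eta>1$, also $p^2=\eta$ and $p^2=\eta-1$. Since
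$\langle s^2\rangle=2/3$,
\begin{equation}
 \frac{\gamma}{\gamma_0}\simeq
 \begin{cases}
 \sqrt\epsilon\,(1-b/\eta)^2, &\eta<0,\\[3pt]
 r^{3/2}\big[b^2\sqrt\eta+\frac12(1-b)^2\sqrt{\eta-1}\,\big], &\eta>1.
 \end{cases}
 \label{iso}
\end{equation}
For $b=1/3$ the first line is the Lorentz formula
$\sqrt\epsilon\,[(\epsilon+2)/3]^2$ known from static dielectrics
\cite{local}. The loss term of Ref.~\cite{kupriyanov}, taken to leading
order in $\gamma_0/\nu$, contains neither this local-field factor nor the
channel in the second line.

{\em Range of validity:}
Large $n$ at fixed $r$ means $\gamma_0\ll\nu$ and $\gamma_0\ll\omega_R$,
so our results concern dense gases and narrow lines. Equation
(\ref{blue}) can be written as
$\gamma/\nu\simeq(16\sqrt\pi/3)\,\Phi\sqrt{\rho a_d^3}$, which shows that
it also requires $\rho a_d^3\ll1$. Broad lines, such as the alkali $D$
lines, violate these conditions. Close pairs of atoms must then be
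treated nonperturbatively \cite{burnett}, and we make no claim about that
regime. The constants in Eq.~(\ref{law}) depend on $f_k$ and $\omega_0$,
so the bound establishes the asymptotic rate but not its accuracy at a
given density. A finite excited fraction is not covered.

In summary, we have derived the SE rate of a weakly excited ideal BEC
from the many-body dynamics, including dipolar exchange and recoil. For
heavy linear dipoles the avoided crossing alone leaves the rate
unchanged. The modification is a local-field factor below the shifted
resonance and a recoil-limited enhancement above it. For a cycling
transition, Eq.~(\ref{circ}) gives the rate at any ratio of collective
coupling to recoil.

\end{document}
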